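\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{alphtheo}{Theorem}
\renewcommand{\thealphtheo}{\Alph{alphtheo}}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\bydef}{\coloneqq}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\let\leq\leqslant\let\geq\geqslant
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
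\DeclarePairedDelimiter{\Abs}{\lVert}{\rVert}

\begin{document}
\title{Orbifold hyperbolicity of eleven lines, without foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Campana, Darondeau and Rousseau on entire curves in the projective plane that ramify over eleven lines. Two dimension counts on the variety of point-line flags produce two independent first-order differential equations for such a curve. The second count rests on an inequality that we read off from a discriminant. This replaces the theorems of McQuillan and Brunella on foliations, as well as the finiteness theorem for algebraic leaves, and it bounds the degree of the exceptional locus independently of the lines. The analysis needed is the classical value distribution theory of one meromorphic function.
\end{abstract}

\maketitle

\section{Introduction}
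\subsection{Orbifold curves and line arrangements}
Let \(\Delta_1,\dots,\Delta_q\subset\PP^2\) be distinct lines \textsl{in general position}, meaning that no three are concurrent. Giving each of them the multiplicity \(2\), one obtains the orbifold divisor
\[
\Delta\bydef\sum_{i=1}^{q}\Bigl(1-\frac12\Bigr)\Delta_i .
\]
An \textsl{orbifold entire curve} \(f\colon\CC\to(\PP^2,\Delta)\) is a holomorphic map \(\CC\to\PP^2\) whose image lies in none of the \(\Delta_i\), and such that every point of every divisor \(f^*\Delta_i\) has multiplicity at least \(2\). Odd multiplicities are allowed.

The pair \((\PP^2,\Delta)\) is of general type when \(q\geq7\). The orbifold Green--Griffiths--Lang conjecture then asks for one algebraic curve containing all nonconstant orbifold entire curves. Cartan's Second Main Theorem gives no information here, because its counting functions are truncated at level \(2\).

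\subsection{Main result}
Campana, Darondeau and Rousseau settled the case \(q=11\) in \cite[Theorem~A]{CDR}. Our purpose is to prove their theorem by simpler means, in the following form.

\begin{alphtheo}\label{theo:main}
Let \(\Delta_1,\dots,\Delta_{11}\) be lines in general position in \(\PP^2\), each with multiplicity \(2\).
\begin{enumerate}
\item[(i)] There is an algebraic curve \(Z\subset\PP^2\), of degree bounded by an absolute constant, which contains the image of every nonconstant orbifold entire curve \(\CC\to(\PP^2,\Delta)\).
\item[(ii)] For all arrangements in a nonempty Zariski open set, every orbifold entire curve \(\CC\to(\PP^2,\Delta)\) is constant.
\end{enumerate}
\end{alphtheo}

The two parts correspond to Corollaries~5.3 and~5.5 of \cite{CDR}, where the theorem is proved; the degree bound is an addition. As there, the second part needs a genericity assumption. Indeed, eleven tangents to a smooth conic are in general position, and any parametrization of the conic is an orbifold curve.

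The original proof obtains one orbifold symmetric differential from the Riemann--Roch theorem on an adapted covering. Orbifold entire curves are then tangent to a multi-foliation. Their algebraic degeneracy is deduced from an orbifold version of the theory of McQuillan~\cite{McQ} and Brunella~\cite{Bru}, which involves reduction of singularities of foliations and intersection theory for Ahlfors currents. Two theorems of Rousseau~\cite{Rou} complete the argument: the algebraic curves that occur are finite in number, and none occurs for generic lines.

Later work has gone in two directions. Darondeau and Rousseau~\cite{DR} and D\'erand~\cite{Der} avoid foliations by controlling the base locus of the orbifold cotangent bundle, but in the plane they need multiplicities at least \(6\) and \(4\) respectively. On the other hand, the sharp Second Main Theorem in the recent preprint of Guo, Hou and Xie~\cite[Corollary~1.4]{GHX} yields a curve \(Z\) for every \(q\geq7\). That result is much stronger, and its proof goes through jets of higher order and the transverse dynamics of foliations. None of these results is used below.

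\subsection{Two differential equations}
We regard a first-order differential equation as a surface in the threefold of flags (point, line). Linear algebra gives a first surface containing the tangent lifts of all orbifold entire curves. Repeating the count on a component of this surface gives a second equation, and the two equations cut out an algebraic curve. Thus the degeneracy of each entire curve and the existence of \(Z\) are obtained at the same time.

Looking for a second equation on the zero locus of the first is the method of Miyaoka~\cite{Miy} and Lu--Yau~\cite{LY}. In its usual form it requires \(c_1^2>2c_2\), whereas our pair has \(c_1^2=25/4\) and \(c_2=23/4\). Two things make it work nevertheless. We count forms with prescribed weighted vanishing along eleven \emph{disjoint} curves of the flag variety, and we show that no surface can vanish too much along these curves (Lemma~\ref{lemm:key}). The latter needs that no ten of the lines be tangent to a conic. When ten are, the conic itself solves the problem.

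Sections~\ref{se:prelim} to~\ref{se:existence} prove part~(i), and Section~\ref{se:nonexistence} proves part~(ii). Apart from textbook algebraic geometry, we only use the following classical facts on a nonconstant meromorphic function \(h\) on \(\CC\), with characteristic \(T(r,h)\) (see \cite[Chapters~1 and~2]{Hay}).
\begin{itemize}
\item[(N1)] The mean of \(\log^+\abs{h'/h}\) on the circle \(\abs{t}=r\) is \(O(\log^+T(r,h)+\log r)\), for \(r\) outside a set of finite measure. If \(h\) is not rational, then \(T(r,h)/\log r\to\infty\).
\item[(N2)] There are at most four values in \(\PP^1\) that \(h\) never takes with multiplicity one.
\end{itemize}

\section{Orbifold curves and the flag variety}\label{se:prelim}
From now on, entire curves are nonconstant, and \(q=11\) unless stated otherwise. We fix linear forms \(L_i\) defining the lines \(\Delta_i\).

\subsection{Exceptional curves}
Let \(\Gamma\subset\PP^2\) be an irreducible curve other than the \(\Delta_i\), with normalization \(\varphi\colon\tilde\Gamma\to\PP^2\) of genus \(g\). Let \(N\) be the number of points of \(\tilde\Gamma\) at which some divisor \(\varphi^*\Delta_i\) has multiplicity exactly one.

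\begin{defi}
The curve \(\Gamma\) is \textsl{exceptional} if \(2g-2+N/2\leq0\).
\end{defi}

\begin{lemm}\label{lemm:exceptional}
If \(\Gamma\) contains an orbifold entire curve, it is exceptional. If \(\Gamma\) is transverse to all the \(\Delta_i\), for instance if it is a line, it is not exceptional.
\end{lemm}
\begin{proof}
An orbifold entire curve in \(\Gamma\) lifts to \(\tilde\Gamma\), so \(g\leq1\). The lift takes none of the \(N\) points with multiplicity one. If \(g=0\), then \(N\leq4\) by (N2). If \(g=1\), then \(N=0\), by (N2) applied to a lift to the universal cover.

In the transverse case \(N\geq11/2>4\), since a point lies on at most two of the lines.
\end{proof}

\subsection{Forms and tangent lifts}
We identify \(\CC^3\) with its dual through the standard bilinear pairing, and we write \(\times\) for the cross product. The flag variety is the smooth threefold
\[
F\bydef\bigl\{([x],[\ell])\in\PP^2\times\check\PP^2 : \ell\cdot x=0\bigr\}.
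\]
A \textsl{form} of bidegree \((a,b)\) is an element of the ring \(\CC[x,\ell]/(\ell\cdot x)\) that is homogeneous of degree \(a\) in \(x\) and \(b\) in \(\ell\). It defines a section of \(\OO_F(a,b)\). This ring is factorial \cite[Exercise~II.6.5]{Har}, so a nonconstant form is a product of irreducible forms, each defining an irreducible surface in \(F\). The space \(V_{a,b}\) of forms of bidegree \((a,b)\) has dimension
\begin{equation}\label{eq:dimV}
\dim V_{a,b}=\binom{a+2}{2}\binom{b+2}{2}-\binom{a+1}{2}\binom{b+1}{2}=\frac{(a+1)(b+1)(a+b+2)}{2}.
\end{equation}

We represent an entire curve by a holomorphic map \(f\colon\CC\to\CC^3\setminus\{0\}\), and its tangent line by
\[
\gamma\bydef f\times f'\not\equiv0 .
\]
The \textsl{tangent lift} of \(f\) is the map \(([f],[\gamma])\) to \(F\), defined where \(\gamma\neq0\). We say that \(f\) \textsl{satisfies} the form \(P\) if the entire function \(P(f,\gamma)\) vanishes identically.

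\begin{lemm}\label{lemm:dual}
An orbifold entire curve that satisfies an irreducible form \(P\in V_{0,b}\) lies in the projective dual of the curve \(\{P=0\}\subset\check\PP^2\). This dual is a point or a curve of degree at most \(b(b-1)\).
\end{lemm}
\begin{proof}
By Lemma~\ref{lemm:exceptional}, \(f\) does not lie in a line, so \([\gamma]\) is a nonconstant map to \(\{P=0\}\). Since \(\gamma\cdot f=\gamma'\cdot f=0\), the point \([f(t)]\) represents the tangent to \(\{P=0\}\) at \([\gamma(t)]\) for general \(t\). The degree bound is the usual bound for the class of a plane curve.
\end{proof}

\subsection{Weighted vanishing orders}
Each line \(\Delta_i\) determines a smooth surface and a smooth rational curve in \(F\):
\[
D_i\bydef\{L_i(x)=0\}\ \supset\ C_i\bydef\{[\ell]=[L_i]\}.
\]
The curves \(C_i\) are distinct fibers of \(F\to\check\PP^2\), so they are pairwise disjoint. For \(m\geq0\), consider the ideal sheaves
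\[
\JJ_{i,m}\bydef\sum_{2j+k\geq m}\II_{D_i}^{\,j}\,\II_{C_i}^{\,k}\subset\OO_F .
\]

\begin{defi}
The \textsl{weighted order} \(\mu_i(P)\) of a nonzero form \(P\in V_{a,b}\) is the largest \(m\) such that \(P\) is a section of \(\JJ_{i,m}(a,b)\).
\end{defi}

In homogeneous coordinates with \(L_i=x_2\), an affine point \((u,y)\) and a slope \(p\) define the flag
\begin{equation}\label{eq:chart}
x=(1,u,y),\qquad \ell=(y-pu,\,p,\,-1).
\end{equation}
Such charts cover \(C_i\). In each of them \(D_i=\{y=0\}\), \(C_i=\{y=p=0\}\), and \(\JJ_{i,m}\) is generated by the monomials \(y^jp^k\) with \(2j+k\geq m\). The weights are the orders of \(y\) and \(p\) along a curve simply tangent to \(\Delta_i\).

The graded ring \(\bigoplus_m\JJ_{i,m}/\JJ_{i,m+1}\) is thus locally the domain \(\OO_{C_i}[y,p]\). It follows that the initial term of \(P\), which has weight \(\mu_i(P)\), is a nonzerodivisor at every point of \(C_i\). Hence, for \(m\geq\mu_i(P)\), multiplication by \(P\) is an injection
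\begin{equation}\label{eq:injective}
\OO_F/\JJ_{i,m-\mu_i(P)}\hookrightarrow(\OO_F/\JJ_{i,m})(a,b).
\end{equation}

\begin{lemm}\label{lemm:count}
For \(0\leq m\leq2a\), the space \(W^i_{a,b,m}\bydef H^0\bigl(F,(\OO_F/\JJ_{i,m})(a,b)\bigr)\) has dimension
\[
w(a,m)\bydef\sum_{\substack{j,k\geq0\\2j+k<m}}(a-j+k+1).
\]
\end{lemm}
\begin{proof}
On \(C_i\cong\PP^1\), the bundle \(\OO_F(a,b)\) has degree \(a\). The class of \(y\) generates \(A\bydef\OO_F(-D_i)|_{C_i}\), which has degree \(-1\). The class of \(p\) generates the conormal bundle \(B\) of \(C_i\) in \(D_i\). The conormal bundle of the fiber \(C_i\) in \(F\) is trivial and is an extension of \(B\) by \(A\), so \(B\) has degree \(1\). Therefore
\[
(\JJ_{i,r}/\JJ_{i,r+1})(a,b)\cong\bigoplus_{2j+k=r}A^{j}\otimes B^{k}\otimes\OO_F(a,b)\cong\bigoplus_{2j+k=r}\OO_{\PP^1}(a-j+k).
\]
For \(r<m\) these line bundles have nonnegative degree. They have no \(H^1\), and so their numbers of sections add up.
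\end{proof}

\section{A vanishing theorem}\label{se:vanishing}
The next statement is a concrete version of the fundamental vanishing theorem; compare \cite[Sect.~4.2]{CDR}. We prove it by the usual logarithmic derivative argument (see \cite{SY}). The auxiliary form \(P\), which may be zero, will let us apply it on a surface of \(F\).

\begin{prop}\label{prop:vanishing}
Let \(f\) be an orbifold entire curve for \(q\geq3\) lines in general position, and let \(P\) be a form satisfied by \(f\). Let \(Q\in V_{a,2m}\), where
\[
\varepsilon\bydef(q-8)m-2a>0 .
\]
Assume that, for each \(i\), the form \(Q\) belongs to the ideal \(\JJ_{i,m}+(P)\) near every point of \(C_i\). Then \(f\) satisfies \(Q\).
\end{prop}
\begin{proof}
We write \(\lesssim\) for inequalities that hold up to a constant factor. The continuous function
\[
\delta_i\bydef\Bigl(\frac{\abs{L_i(x)}}{\Abs{x}}\Bigr)^{1/2}+\frac{\Abs{\ell\times L_i}}{\Abs{\ell}}
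\]
on \(F\) vanishes exactly on \(C_i\), and local sections of \(\JJ_{i,m}\) are \(O(\delta_i^m)\). As \(F\) is compact and the \(C_i\) are disjoint,
\begin{equation}\label{eq:Qbound}
\abs{Q(x,\ell)}\lesssim\Abs{x}^a\Abs{\ell}^{2m}\prod_i\delta_i^m\qquad\text{on }\{P=0\}.
\end{equation}
We evaluate the \(\delta_i\) on the tangent lift of \(f\), away from the zeros of \(\gamma\) and of the \(L_i(f)\). Put
\[
\lambda_i\bydef\Bigl(\frac{\abs{L_i(f)}}{\Abs{f}}\Bigr)^{1/2},\qquad
\rho\bydef\frac{\Abs{\gamma}}{\Abs{f}^2},\qquad
\Theta\bydef\rho^2\prod_i\frac{\delta_i}{\lambda_i},\qquad
\Phi\bydef\frac{Q(f,\gamma)^2}{\prod_iL_i(f)^m}.
\]
Then \eqref{eq:Qbound} becomes
\begin{equation}\label{eq:Phi}
\abs{\Phi}\,\Abs{f}^{\varepsilon}\lesssim\Theta^{2m}.
\end{equation}

Let \(h_i\bydef L_i(f)'/L_i(f)\) and \(M\bydef\max_{i,j}\abs{h_i-h_j}\). The vector \(v_i\bydef f'-h_if\) satisfies \(L_j(v_i)=(h_j-h_i)L_j(f)\) for all \(j\). Hence \(L_i(v_i)=0\) and \(\Abs{v_i}\lesssim M\Abs{f}\). From \(\gamma=f\times v_i\) and \(\gamma\times L_i=L_i(f)\,v_i\) we get
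\begin{equation}\label{eq:factor}
\rho\lesssim M,\qquad \rho\,\frac{\delta_i}{\lambda_i}\lesssim\rho+\lambda_iM .
\end{equation}
These estimates have two consequences.

First, \(\Phi\) is entire. Suppose that \(f(t_0)\) lies on one or two of the lines. Near \(t_0\), the function \(\rho\) is bounded and \(M=O(\abs{t-t_0}^{-1})\). For a line through \(f(t_0)\), the orbifold condition gives \(\lambda_i=O(\abs{t-t_0})\), so \(\rho\,\delta_i/\lambda_i\) is bounded by \eqref{eq:factor}. For the other lines, \(\delta_i/\lambda_i\) is bounded near \(t_0\). Thus \(\Theta\), and with it \(\Phi\), is bounded near \(t_0\).

Second, \(\Theta\lesssim M^2\) on \(\CC\). By general position there is a constant \(c>0\) such that, at each point, at least \(q-2\) of the \(\lambda_i\) exceed \(c\). For these indices \(\delta_i/\lambda_i\lesssim1\), and for the remaining two \(\rho\,\delta_i/\lambda_i\lesssim M\) by \eqref{eq:factor}.

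Now suppose that \(\Phi\not\equiv0\). Then the mean of \(\log\abs{\Phi}\) on \(\abs{t}=r\) is bounded below for \(r\geq1\). The same holds for the mean \(T(r)\) of \(\log\Abs{f}\), which is the characteristic of \(f\). Taking means in \eqref{eq:Phi} gives
\[
\varepsilon\,T(r)\leq\frac{4m}{2\pi}\int_0^{2\pi}\log M(re^{\mathrm{i}\theta})\diff\theta+O(1).
\]
Here \(h_i-h_j\) is the logarithmic derivative of \(L_i(f)/L_j(f)\), a function of characteristic at most \(T(r)+O(1)\). If all these quotients are rational, then \(M=O(1/r)\) and the right side tends to \(-\infty\), which is absurd. Otherwise \(T(r)/\log r\to\infty\), while (N1) gives \(T(r)=O(\log^+T(r)+\log r)\) outside a set of finite measure. This is absurd too. Hence \(\Phi\equiv0\).
\end{proof}

\begin{coro}\label{coro:conic}
If ten of the points \([L_i]\in\check\PP^2\) lie on a conic, then every orbifold entire curve lies in the dual conic.
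\end{coro}
\begin{proof}
The conic is smooth, since no three of the points are collinear. Its equation \(Q\in V_{0,2}\) vanishes on the ten corresponding curves \(C_i\). Apply Proposition~\ref{prop:vanishing} to these ten lines, with \(a=0\), \(m=1\) and \(P=0\), and then Lemma~\ref{lemm:dual}.
\end{proof}

\begin{rema}
This form \(Q\) is the symmetric differential attached to the tangents of a conic, which Vojta used in~\cite{Voj}; see also~\cite{GU}. Conics through the points \([L_i]\) also appear in~\cite{DR,Der}, following an example of Noguchi.
\end{rema}

\section{Existence of two differential equations}\label{se:existence}
We shall apply Proposition~\ref{prop:vanishing} to forms of bidegree \((3n-1,4n)\), with \(m=2n\). For eleven lines this gives \(\varepsilon=2\).

\subsection{The first equation}
\begin{prop}\label{prop:first}
There is a nonzero form \(P_0\in V_{14,20}\) satisfied by every orbifold entire curve.
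\end{prop}
\begin{proof}
Take \(n=5\). By \eqref{eq:dimV}, \(\dim V_{14,20}=5670\). Summing over \(j=0,\dots,4\) in Lemma~\ref{lemm:count}, we find
\[
w(14,10)=195+140+93+54+23=505 .
\]
Since \(11\cdot505=5555<5670\), the restriction map \(V_{14,20}\to\bigoplus_iW^i_{14,20,10}\) has a nonzero element \(P_0\) in its kernel. Proposition~\ref{prop:vanishing} applies with \(Q=P_0\) and \(P=0\).
\end{proof}

\subsection{A bound for the weighted orders}
The following inequality is the key to the second count. We obtain it by restricting a form to the surfaces \(D_i\) and taking a discriminant. (For an earlier use of discriminants to bound the vanishing of differentials, see~\cite{DEG}.)

\begin{lemm}\label{lemm:key}
Assume that no ten of the points \([L_i]\) lie on a conic. If \(P\in V_{a,b}\) vanishes identically on none of the \(D_i\), then its weighted orders \(\mu_i=\mu_i(P)\) satisfy
\[
7\sum_{i=1}^{11}\mu_i\leq11a+33b .
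\]
\end{lemm}
\begin{proof}
It suffices to prove, for each \(i\), that
\begin{equation}\label{eq:one}
4\mu_i+\sum_{j\neq i}\mu_j\leq2a+6b ,
\end{equation}
since the sum of these eleven inequalities is twice the desired one.

Fix \(i\). Choose coordinates in which \(L_i=x_2\) and \([0:1:0]\) lies on no other line of the arrangement. We parametrize a dense open subset of \(D_i\) by \(x=(1,u,0)\) and \(\ell=(-u,1,-s)\), and we consider the nonzero polynomial
\[
R(u,s)\bydef P\bigl((1,u,0),(-u,1,-s)\bigr).
\]
Its total degree is at most \(a+b\). With \(p=1/s\), we have \(R=s^bP\bigl((1,u,0),(-pu,p,-1)\bigr)\). By \eqref{eq:chart}, the last factor is a polynomial in \((u,p)\) divisible by \(p^{\mu_i}\). Hence \(\deg_sR\leq b-\mu_i\).

Note that \((u,s)\) are also affine coordinates on \(\check\PP^2\). The ten points \([L_j]\), \(j\neq i\), have coordinates \((u_j,s_j)\). The \(u_j\) are distinct, because \([1:u_j:0]=\Delta_i\cap\Delta_j\). Let \(\nu_j\) denote the order of a polynomial at \((u_j,s_j)\) when \(u-u_j\) has weight \(2\) and \(s-s_j\) has weight \(1\). On \(D_i\), the ideals of \(D_j\) and \(C_j\) restrict to \((u-u_j)\) and \((u-u_j,s-s_j)\). So \(\nu_j(R)\geq\mu_j\).

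Thus \eqref{eq:one} follows from this claim: \emph{every nonzero polynomial \(R(u,s)\), of total degree \(d\) and of degree \(e\) in \(s\), satisfies}
\begin{equation}\label{eq:claim}
\sum_{j\neq i}\nu_j(R)\leq2d+4e .
\end{equation}
Both sides are additive under products, so we may assume that \(R\) is irreducible.

If \(e=0\), then \(R\) is linear in \(u\), and the left side is at most \(2=2d\).

If \(e=1\), then \(R(u_j,s)\) is a nonzero polynomial of degree at most one, so \(\nu_j(R)\leq1\). The left side is then the number of points \((u_j,s_j)\) on the curve \(\{R=0\}\). For \(d=1\) it is at most \(2\), by general position. For \(d=2\) it is at most \(8\), because \(R\) has no term in \(s^2\), so that this conic also contains \([L_i]=[0:0:1]\). For \(d\geq3\) it is at most \(10\). In each case it is at most \(2d+4\).

If \(e\geq2\), the discriminant \(\disc_sR\in\CC[u]\) is nonzero. For a given \(j\), write
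\[
R=\sum_{k=0}^{e}c_k(u)(s-s_j)^k,\qquad\text{so that}\qquad \deg c_k\leq d-k,\quad \ord_{u_j}c_k\geq\frac{\nu_j(R)-k}{2}.
\]
The discriminant is invariant under translation of \(s\), and it is a linear combination of products \(c_{k_1}\dotsm c_{k_{2e-2}}\) with \(k_1+\dots+k_{2e-2}=e(e-1)\). Therefore
\[
\deg\disc_sR\leq(e-1)(2d-e),\qquad \ord_{u_j}\disc_sR\geq(e-1)\Bigl(\nu_j(R)-\frac e2\Bigr).
\]
Summing over the ten distinct values \(u_j\) gives \(\sum_{j\neq i}\nu_j(R)-5e\leq2d-e\), which is \eqref{eq:claim}.
\end{proof}

\subsection{The second equation}
\begin{prop}\label{prop:second}
Assume that no ten of the points \([L_i]\) lie on a conic. Let \(P\in V_{a,b}\) be an irreducible form with \(a\geq1\), whose zero locus is none of the \(D_i\). Then, for some \(n\) depending only on \((a,b)\), there is a form \(Q\in V_{3n-1,4n}\), not divisible by \(P\), such that every orbifold entire curve satisfying \(P\) also satisfies \(Q\).
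\end{prop}
\begin{proof}
Put \(\mu_i=\mu_i(P)\) and, for large \(n\),
\begin{align*}
V&\bydef V_{3n-1,\,4n}, & W&\bydef\bigoplus_iW^i_{3n-1,\,4n,\,2n},\\
V'&\bydef V_{3n-1-a,\,4n-b}, & W'&\bydef\bigoplus_iW^i_{3n-1-a,\,4n-b,\,2n-\mu_i}.
\end{align*}
Multiplication by \(P\) embeds \(V'\) in \(V\), and it embeds \(W'\) in \(W\) by \eqref{eq:injective}. Restriction induces a linear map
\begin{equation}\label{eq:map}
V/PV'\longrightarrow W/PW' .
\end{equation}
Let us compare dimensions. By \eqref{eq:dimV},
\[
\dim V/PV'=\Bigl(20a+\frac{33}{2}b\Bigr)n^2+O(n).
\]
By Lemma~\ref{lemm:count}, the \(i\)th summand of \(W/PW'\) has dimension \(w(3n-1,2n)-w(3n-1-a,2n-\mu_i)\). There are \(n^2+O(n)\) pairs \((j,k)\) with \(2j+k<2n-\mu_i\), and each contributes \(a\) to this difference. Each of the \(\mu_i\) remaining values of \(2j+k\) contributes \(\sum_{j=0}^{n}(5n-3j)+O(n)=\frac72n^2+O(n)\). Hence
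\[
\dim W/PW'=\Bigl(11a+\frac72\sum_i\mu_i\Bigr)n^2+O(n).
\]
Lemma~\ref{lemm:key} now gives
\[
\dim V/PV'-\dim W/PW'=\frac12\Bigl(18a+33b-7\sum_i\mu_i\Bigr)n^2+O(n)\geq\frac{7a}{2}\,n^2+O(n).
\]
The same lemma bounds the \(\mu_i\), so the error terms are bounded in terms of \((a,b)\) alone. Thus \eqref{eq:map} has a nonzero kernel for some \(n\) depending only on \((a,b)\).

Let \(Q\in V\) represent a nonzero element of this kernel. Then \(P\) does not divide \(Q\), and \(Q\) belongs to \(\JJ_{i,2n}+(P)\) near every point of every \(C_i\). Proposition~\ref{prop:vanishing} applies.
\end{proof}

\subsection{Algebraic degeneracy}
\begin{proof}[Proof of Theorem~\ref{theo:main}\,\textup{(i)}]
By Corollary~\ref{coro:conic}, we may assume that no ten of the points \([L_i]\) lie on a conic. An orbifold entire curve \(f\) satisfies the form \(P_0\) of Proposition~\ref{prop:first}, and hence one of its irreducible factors \(P\in V_{a,b}\). Here \(a\leq14\) and \(b\leq20\). The surface \(\{P=0\}\) is none of the \(D_i\), because \(f\) lies in none of the \(\Delta_i\).

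If \(a=0\), Lemma~\ref{lemm:dual} puts \(f\) in a curve that depends only on \(P\) and has degree at most \(b(b-1)\).

If \(a\geq1\), let \(Q\) be the form given by Proposition~\ref{prop:second}. The tangent lift of \(f\) lies in the set \(\{P=Q=0\}\subset F\), which has dimension at most one. So \(f\) lies in a one-dimensional component of the projection of this set to \(\PP^2\). By B\'ezout's theorem, the total degree of these components is bounded in terms of the bidegrees of \(P\) and \(Q\), hence by an absolute constant.

There are at most \(34\) factors \(P\). We take for \(Z\) the union of the lines \(\Delta_i\) and of the curves attached to these factors.
\end{proof}

\section{Non-existence of orbifold entire curves for general lines}\label{se:nonexistence}
\subsection{Generic arrangements}
It remains to exclude exceptional curves. We use the variational argument of Clemens~\cite{Cle} and Xu~\cite{Xu}: move one line and count the zeros of the resulting normal vector field. Much more general statements are known \cite{Chen,PR,Rou}, but the case we need has a short proof. Derivations of the field \(\CC\) will play the part of first-order deformations.

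\begin{prop}\label{prop:generic}
Let \(L_i=x_0+\xi_ix_1+\eta_ix_2\), where the \(22\) numbers \(\xi_i,\eta_i\) are algebraically independent over \(\QQ\). Then there is no exceptional curve.
\end{prop}
\begin{proof}
Suppose that \(\Gamma=\{G=0\}\) is exceptional. It has degree \(d\geq2\) by Lemma~\ref{lemm:exceptional}. We scale the irreducible polynomial \(G\) so that one of its coefficients is \(1\). Extend each of the partial derivatives \(\partial/\partial\xi_i\) and \(\partial/\partial\eta_i\) of the field \(\QQ(\xi,\eta)\) to a derivation of \(\CC\). We first show that each such derivation \(\partial\) kills the coefficients of \(G\). After renumbering, it kills those of \(L_1,\dots,L_{10}\).

Let \(K\) be the function field of \(\tilde\Gamma\), and represent the normalization map by a vector \(\varphi\in K^3\). Extend \(\partial\) to \(K\), and set
\[
\omega\bydef\det(\varphi,\diff\varphi,\partial\varphi).
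\]
Two extensions of \(\partial\) differ by a \(\CC\)-linear derivation of \(K\), that is, by a rational vector field on \(\tilde\Gamma\). So \(\omega\) does not depend on the extension. Replacing \(\varphi\) by \(h\varphi\) multiplies \(\omega\) by \(h^3\). Thus \(\omega\) is a rational section of \(\Omega_{\tilde\Gamma}\otimes\varphi^*\OO(3)\), a line bundle of degree \(2g-2+3d\).

Let \(z\in\tilde\Gamma\), and let \(m_z\) be the multiplicity of \(\varphi^*(\Delta_1+\dots+\Delta_{10})\) at \(z\). Choose a local parameter \(t\in K\) at \(z\), and use the extension of \(\partial\) with \(\partial t=0\). It acts coefficientwise on Laurent expansions in \(t\), because a derivation extends uniquely from \(\CC(t)\) to the finite extension \(K\). Hence \(\partial h/h\) is regular at \(z\) for every \(h\in K^*\). Take \(\varphi\) regular and nonzero at \(z\). Choose three of the forms \(L_1,\dots,L_{10}\), including all those that vanish at \(\varphi(z)\), and let \(\psi_1,\psi_2,\psi_3\) be their values on \(\varphi\). These forms commute with \(\partial\), so up to a nonzero constant
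\[
\omega=\psi_1\psi_2\psi_3\,\det\Bigl(1,\ \frac{\diff\psi_k}{\psi_k},\ \frac{\partial\psi_k}{\psi_k}\Bigr)_{k=1,2,3}.
\]
This shows that \(\ord_z\omega\geq\max(m_z-1,0)\). The latter is at least \(m_z/2\), except at the points where \(m_z=1\); there it equals \(m_z/2-1/2\), and there are at most \(N\) such points. If \(\omega\) were nonzero, summing over \(z\) would give
\[
2g-2+3d\geq5d-N/2 ,
\]
which is impossible for an exceptional curve.

So \(\omega=0\), and \(\partial\varphi\) is a \(K\)-linear combination of the independent vectors \(\varphi\) and \(\diff\varphi/\diff t\). Both are annihilated by the differential of \(G\) at \(\varphi\). Applying \(\partial\) to \(G(\varphi)=0\), we therefore find \(G^{\partial}(\varphi)=0\), where \(G^\partial\) is obtained by applying \(\partial\) to the coefficients of \(G\). Thus \(G^\partial\) is a constant multiple of \(G\), and our scaling forces \(G^\partial=0\).

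All \(22\) derivations therefore vanish on the field \(k_0\) generated by the coefficients of \(G\). It follows that the \(\xi_i,\eta_i\) are algebraically independent over \(k_0\), since a relation of minimal degree could be differentiated. The lines \(x_0+\xi x_1+\eta x_2=0\) that are not transverse to \(\Gamma\) are the zeros of a nonzero polynomial in two variables over \(k_0\), namely the discriminant of the binary form \(G(-\xi x_1-\eta x_2,x_1,x_2)\). Hence \(\Gamma\) is transverse to every \(\Delta_i\), contradicting Lemma~\ref{lemm:exceptional}.
\end{proof}

\subsection{Hyperbolicity}
The degree bound of part~(i) lets us pass from these arrangements to a Zariski open set. Degree bounds are used in the same way by Xie and Zhao~\cite{XZ}.

\begin{proof}[Proof of Theorem~\ref{theo:main}\,\textup{(ii)}]
Let \(d_0\) be the bound of part~(i). Let \(\mathcal{B}\subset(\check\PP^2)^{11}\) be the set of arrangements in general position that have an exceptional curve of degree at most \(d_0\). By part~(i) and Lemma~\ref{lemm:exceptional}, every arrangement in general position that admits a nonconstant orbifold entire curve belongs to \(\mathcal{B}\).

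The irreducible plane curves of degree at most \(d_0\) are covered by finitely many algebraic families admitting a simultaneous normalization. On each family \(g\) is constant, and \(N\) is a constructible function of the curve and the arrangement. So \(\mathcal{B}\) is constructible, by Chevalley's theorem. If it were Zariski dense, it would contain a nonempty Zariski open set, and hence an arrangement with algebraically independent coefficients. Proposition~\ref{prop:generic} rules this out. The arrangements in general position outside the closure of \(\mathcal{B}\) form the required open set.
\end{proof}

\begin{thebibliography}{GHX26}

\bibitem[Bru99]{Bru}
M.~Brunella, \emph{Courbes enti\`eres et feuilletages holomorphes}, Enseign. Math. (2) \textbf{45} (1999), 195--216.

\bibitem[CDR20]{CDR}
F.~Campana, L.~Darondeau and E.~Rousseau, \emph{Orbifold hyperbolicity}, Compos. Math. \textbf{156} (2020), 1664--1696; arXiv:1803.10716.

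\bibitem[Che01]{Chen}
X.~Chen, \emph{On algebraic hyperbolicity of log surfaces}, arXiv:math/0103084.

\bibitem[Cle86]{Cle}
H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 629--636.

\bibitem[DR20]{DR}
L.~Darondeau and E.~Rousseau, \emph{Quasi-positive orbifold cotangent bundles; pushing further an example by Junjiro Noguchi}, arXiv:2006.13515.

\bibitem[DEG00]{DEG}
J.-P.~Demailly and J.~El~Goul, \emph{Hyperbolicity of generic surfaces of high degree in projective 3-space}, Amer. J. Math. \textbf{122} (2000), 515--546.

\bibitem[Der24]{Der}
C.~D\'erand, \emph{Hyperbolicity of smooth logarithmic and orbifold pairs in \(\PP^n\)}, arXiv:2406.04069.

\bibitem[GU18]{GU}
N.~Garcia-Fritz and G.~Urz\'ua, \emph{Families of explicit quasi-hyperbolic and hyperbolic surfaces}, arXiv:1804.07671.

\bibitem[GHX26]{GHX}
B.~Guo, L.~Hou and S.-Y.~Xie, \emph{A sharp second main theorem for entire curves on surfaces}, arXiv:2612.40979.

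\bibitem[Har77]{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics \textbf{52}, Springer, 1977.

\bibitem[Hay64]{Hay}
W.~K.~Hayman, \emph{Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem[LY90]{LY}
S.~S.-Y.~Lu and S.-T.~Yau, \emph{Holomorphic curves in surfaces of general type}, Proc. Natl. Acad. Sci. USA \textbf{87} (1990), 80--82.

\bibitem[McQ98]{McQ}
M.~McQuillan, \emph{Diophantine approximations and foliations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{87} (1998), 121--174.

\bibitem[Miy83]{Miy}
Y.~Miyaoka, \emph{Algebraic surfaces with positive indices}, in Classification of algebraic and analytic manifolds (Katata, 1982), Progr. Math. \textbf{39}, Birkh\"auser, 1983, 281--301.

\bibitem[PR07]{PR}
G.~Pacienza and E.~Rousseau, \emph{On the logarithmic Kobayashi conjecture}, J. Reine Angew. Math. \textbf{611} (2007), 221--235.

\bibitem[Rou10]{Rou}
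E.~Rousseau, \emph{Hyperbolicity of geometric orbifolds}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3799--3826.

\bibitem[SY97]{SY}
Y.-T.~Siu and S.-K.~Yeung, \emph{Defects for ample divisors of abelian varieties, Schwarz lemma, and hyperbolic hypersurfaces of low degrees}, Amer. J. Math. \textbf{119} (1997), 1139--1172.

\bibitem[Voj00]{Voj}
P.~Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem}, Contemp. Math. \textbf{270} (2000), 261--274.

\bibitem[XZ26]{XZ}
S.-Y.~Xie and S.~Zhao, \emph{Kobayashi hyperbolicity of general surfaces via the Poincar\'e problem}, arXiv:2609.06644.

\bibitem[Xu96]{Xu}
G.~Xu, \emph{On the complement of a generic curve in the projective plane}, Amer. J. Math. \textbf{118} (1996), 611--620.

\end{thebibliography}
\end{document}
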